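\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Col}{\mathrm{Col}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}

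\begin{document}

\title[On the sharpness of the forbidden intervals]{On the sharpness of the forbidden intervals for saturated ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which regular cardinals below $\aleph_{\omega_\omega\cdot\omega_1}$ can carry a uniform, countably complete, $\aleph_2$-saturated ideal. This answers, for each cardinal in that range, Foreman's question on the sharpness of the forbidden intervals. If the remainder of $\beta$ modulo $\omega_\omega$ is uncountable, then, relative to large cardinals, $\aleph_{\beta+1}$ can carry such an ideal, and the ideal can be $\aleph_1$-dense. The other successor cardinals of the range that lie above $\aleph_\omega$ are ruled out by an argument of Kunen.
\end{abstract}

\subjclass[2010]{03E35, 03E55, 03E05}
\keywords{Saturated ideal, Dense ideal, Forbidden interval, Radin forcing}
\maketitle

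\section{introduction}

Kunen proved that no cardinal in the interval $[\aleph_\omega,\aleph_{\omega_1})$ carries a uniform, countably complete, $\aleph_2$-saturated ideal (see \cite{F2009}). Foreman \cite{F2009,F2010} extended the argument to further intervals, which he called \emph{forbidden}, and asked whether his computation of them is sharp \cite[Question 34]{F2010}.

Below Kunen's interval the answer is known. Woodin obtained an $\aleph_1$-dense ideal on $\omega_1$, and Foreman \cite{F1998} a uniform, countably complete one on $\omega_2$. Eskew and Hayut \cite{EH} obtained such ideals on all the $\omega_n$ at once. They also enlarged the known forbidden class, and they left the corresponding form of the question open.

Less is known above Kunen's interval. Foreman \cite{F2009} showed that saturated ideals of this kind can exist there, and we claim nothing new for the first candidate, $\aleph_{\omega_1+1}$. Related constructions at $\aleph_{\omega+1}$ and $\aleph_{\omega_1+1}$ are due to Ben-David and Magidor \cite{BDM} and to Unger \cite{U}. However, the next cardinals excluded by Kunen's argument lie only above $\aleph_{\omega_\omega}$. The long stretch in between contains cardinals such as $\aleph_{\omega_1\cdot\omega+1}$ and $\aleph_{\omega_3^{\omega}+1}$, which are successors of cardinals of countable cofinality.

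Our approach comes from the study of $\lambda$-strongly compact cardinals. Extending a theorem of Bagaria and Magidor \cite{BM}, You and Yuan \cite{YY} showed that Radin forcing of length $\delta$ at a supercompact cardinal $\kappa$ carries a $\lambda$-complete uniform ultrafilter on $\delta$ up to the regular cardinals above $\kappa$, even when $\lambda<\delta$. We use this mechanism to move ideals instead of ultrafilters, while collapsing $\kappa$ to a small cardinal.

In this paper, Theorem \ref{main} shows that every uniform ideal on a regular cardinal $\delta$ can be transferred, with the same completeness and the same quotient algebra, to the regular cardinals in $(\chi^{+\delta},\chi^{+\delta+\rho+1}]$. Here $\chi\geq\delta$ and $\rho<\delta^+$ are arbitrary. It follows that $\aleph_{\beta+1}$ can carry a uniform, countably complete, $\aleph_1$-dense ideal whenever the remainder of $\beta$ modulo $\omega_\omega$ is uncountable (Corollary \ref{each}). In particular, no regular cardinal between $\aleph_{\omega_1}$ and $\aleph_{\omega_\omega}$ is forbidden. Proposition \ref{opt} shows that this is optimal below $\aleph_{\omega_\omega\cdot\omega_1}$, so Foreman's question is settled for each individual regular cardinal in that range. Moreover, for any fixed $\beta<\omega_2$, all the permitted cardinals below $\aleph_\beta$ can carry such ideals in a single model (Corollary \ref{all}).

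We do not settle the question in full. We do not classify all cardinals beyond $\aleph_{\omega_\omega\cdot\omega_1}$, and we do not know whether all the permitted cardinals below $\aleph_{\omega_2}$ can carry such ideals simultaneously.

\subsection*{The structure of the paper}
Section \ref{prelim} collects what we need about ideals, decreasing sequences of models, and Radin forcing with collapses. Section \ref{idea} explains the plan of the construction. Section \ref{results} contains the transfer theorem, its corollaries, and the matching restriction.

\section{preliminaries}\label{prelim}

Stronger conditions are smaller. We write $\Col(\tau,\nu)$ and $\Col(\tau,{<}\nu)$ for the L\'evy collapses with conditions of size less than $\tau$. A poset is \emph{$\tau$-closed} if decreasing sequences of length less than $\tau$ have lower bounds, and \emph{$\tau$-directed closed} is understood in the same way. For a regular cardinal $\delta$, ``for large $\alpha$'' means for all but boundedly many $\alpha<\delta$.

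\subsection{Uniform ideals}
A proper ideal $I$ on a regular cardinal $\lambda$ is \emph{uniform} if it contains all bounded sets. It is \emph{$\aleph_2$-saturated} if $\cP(\lambda)/I$ has the $\aleph_2$-chain condition, and \emph{$\aleph_1$-dense} if $\cP(\lambda)/I$ has a dense subset of size at most $\aleph_1$. Density implies saturation. The following is a form of the Boolean transfer principle of Woodin and Foreman (see \cite{F1998,EH}).

\begin{definition}
For regular cardinals $\delta<\lambda$, $\Tr(\lambda,\delta)$ says that there is a surjective Boolean homomorphism $\pi:\cP(\lambda)\to\cP(\delta)/\bd$ that sends bounded sets to $0$ and preserves unions of fewer than $\delta$ sets. Here $\bd$ is the ideal of bounded subsets of $\delta$.
\end{definition}

\begin{proposition}\label{transfer}
Suppose $\Tr(\lambda,\delta)$ holds, $\mu\leq\delta$, and $I$ is a uniform $\mu$-complete ideal on $\delta$. Then there is a uniform $\mu$-complete ideal $J$ on $\lambda$ with $\cP(\lambda)/J\cong\cP(\delta)/I$.
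\end{proposition}
\begin{proof}
Let $J$ be the kernel of the composition of $\pi$ with the quotient map from $\cP(\delta)/\bd$ onto $\cP(\delta)/I$.
\end{proof}

Let $(\mathrm D)$ be the statement that each $\omega_n$, for $1\leq n<\omega$, carries a uniform, countably complete, $\aleph_1$-dense ideal.

\begin{theorem}[\cite{EH}]
$(\mathrm D)$ is consistent relative to a huge cardinal.
\end{theorem}

The ideals are obtained by forcing, and a set forcing suffices for the $\omega_n$. Hence, by the L\'evy--Solovay theorem, $(\mathrm D)$ is consistent with the existence of a supercompact cardinal, relative to a huge cardinal with a supercompact cardinal above it.

\subsection{Decreasing sequences of models}
Rinot, You and Yuan \cite{RYY} used intersections of decreasing sequences of models to produce limit ultrafilters. We follow them in this, and we need the following special case of a theorem of Sakarovitch (see \cite[Section 2]{RYY}).

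\begin{fact}\label{sak}
Suppose $\delta$ is regular, $\langle\mathbb Q_\gamma\mid\gamma<\delta\rangle$ is a sequence of $\delta^+$-closed posets, and $K$ is generic for their full-support product. Then $\bigcap_{\alpha<\delta}V[K\res[\alpha,\delta)]$ is a forcing extension of $V$.
\end{fact}

The next lemma provides models in each of which a given interval contains fewer than $\delta$ cardinals, although no cardinal is collapsed in their intersection.

\begin{lemma}\label{tails}
Suppose $\delta$ is regular and uncountable, $1\leq\rho<\delta^+$, and $\kappa>\delta$ is supercompact and remains so after any $\kappa$-directed closed forcing. Let $\Lambda=\kappa^{+\rho+1}$ and $\theta=\Lambda^+$, and suppose $2^\nu=\nu^+$ whenever $\kappa\leq\nu\leq\Lambda$. Then there is a decreasing sequence $\langle W_\alpha\mid\alpha<\delta\rangle$ of forcing extensions of $V$ such that:
\begin{enumerate}
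\item $W_0$ has no new $\kappa^+$-sequences of ordinals.
\item $N:=\bigcap_{\alpha<\delta}W_\alpha$ is a forcing extension of $V$ with the same cofinalities.
\item In $W_\alpha$, $\kappa$ is supercompact, $\theta$ is a cardinal, $|\cP(\Lambda)|\leq\theta$, and $\theta^+=\kappa^{+f(\alpha)}$ for some $f(\alpha)<\delta$.
\item If $\langle x_\alpha\mid\alpha<\delta\rangle\in W_0$ and $x_\alpha\in W_\alpha$ for all $\alpha$, then $\langle x_\gamma\mid\alpha\leq\gamma<\delta\rangle\in W_\alpha$ for all $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be the set of regular cardinals in $[\kappa^{++},\Lambda]$. As $|R|\leq\delta$, it is the union of a $\subseteq$-increasing sequence $\langle R_\gamma\mid\gamma<\delta\rangle$ of sets of size less than $\delta$. For $\nu\in R$ let
\[
t_\gamma(\nu)=\bigl(\sup(\{\kappa^+\}\cup(R_\gamma\cap\nu))\bigr)^+ ,
\]
so that $\kappa^{++}\leq t_\gamma(\nu)\leq\nu$. Let
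\[
\bC_\alpha=\prod_{\alpha\leq\gamma<\delta}\ \prod_{\nu\in R}\Col(t_\gamma(\nu),\nu)
\]
with full support. This poset is $\kappa^{++}$-directed closed and has size $\Lambda$. Let $K$ be $\bC_0$-generic, and let $W_\alpha$ be the extension by the restriction of $K$ to $\bC_\alpha$.

(1) follows from closure. For (4), choose a $\bC_\gamma$-name for each $x_\gamma$. By (1) the sequence of these names is in $V$, and $W_\alpha$ can evaluate its tail.

For (3), $\kappa$ is supercompact by indestructibility, and the statements about $\theta$ and $\cP(\Lambda)$ hold because $|\bC_\alpha|=\Lambda$. A regular cardinal $\nu\in[\kappa^{++},\Lambda]$ of $W_\alpha$ belongs to $R$ and satisfies $\nu=t_\alpha(\nu)$. Since $t_\alpha$ takes fewer than $\delta$ values, $W_\alpha$ has fewer than $\delta$ cardinals between $\kappa$ and $\theta^+$.

For (2), $N$ is a forcing extension by Fact \ref{sak}. By closure and size, we only have to show that each $\lambda\in R$ is regular in $N$. Otherwise $\mu:=\cf^N(\lambda)$ is regular in $V$, and $\kappa^{++}\leq\mu<\lambda$ by (1). Pick $\alpha$ with $\mu\in R_\alpha$. The part of $\bC_\alpha$ with $\nu\leq\mu$ has size $\mu$, and the part with $\nu>\mu$ is $\mu^+$-closed. By Easton's lemma $\cf^{W_\alpha}(\lambda)>\mu$, which contradicts $N\subseteq W_\alpha$.
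\end{proof}

\subsection{Radin forcing with collapses}
We use Radin's measure sequences \cite{R}, Magidor's presentation with fixed positions \cite{M}, and Woodin's guiding generics as in \cite{C}. The arguments are of a familiar kind. We include them because our measures will not all come from one embedding, and because our collapses depend on the position.

Fix a regular uncountable $\delta$, a cardinal $\chi\geq\delta$, and a function $f:\delta\to\delta$ whose values are successor ordinals greater than $1$.

\begin{definition}\label{seq}
We define classes $\cS_\alpha$ by recursion on $\alpha\leq\delta$. For $v\in\cS_\beta$ with $\beta<\delta$, write $\tau(v)=\kappa(v)^{+f(\beta)}$. The class $\cS_\alpha$ consists of all $w=(\kappa(w),\langle U^w_\beta,\cH^w_\beta\mid\beta<\alpha\rangle)$ such that the following hold for all $\gamma<\alpha$ and $\beta<\alpha$.
\begin{enumerate}[label=(S\arabic*)]
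\item $\kappa(w)>\chi$ is inaccessible and $2^{\kappa(w)}=\kappa(w)^+$.
\item $U^w_\beta$ is a $\kappa(w)$-complete ultrafilter on $\cS_\beta\cap V_{\kappa(w)}$. It contains $\{v\mid\kappa(v)>\xi\}$ for each $\xi<\kappa(w)$, and every function $g$ with $g(v)\in V_{\kappa(v)}$ for all $v$ is constant on a set in $U^w_\beta$.
\item There is a filter on $[v\mapsto\Col(\tau(v),{<}\kappa(w))]_{U^w_\beta}$, generic over $\Ult(V,U^w_\beta)$, such that $\cH^w_\beta$ is the set of functions $h$ for which $\dom(h)\in U^w_\beta$, each $h(v)$ is in $\Col(\tau(v),{<}\kappa(w))$, and $[h]$ is in the filter.
\item If $\gamma<\beta$ and $h\in\cH^w_\gamma$, then $h\res V_{\kappa(v)}\in\cH^v_\gamma$ for $U^w_\beta$-almost all $v$.
\item If $\gamma<\beta$ and $h_v\in\cH^v_\gamma$ for $U^w_\beta$-almost all $v$, then there is $h\in\cH^w_\gamma$ with $h\res V_{\kappa(v)}=h_v$ for $U^w_\beta$-almost all $v$.
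\end{enumerate}
\end{definition}

Note that $v\in V_{\kappa(w)}$ if and only if $\kappa(v)<\kappa(w)$, and that $\tau(v)<\kappa(w)$ in this case. We write $h'\leq h$ if $\dom(h')\subseteq\dom(h)$ and $h'(v)\supseteq h(v)$ for all $v\in\dom(h')$.

\begin{lemma}\label{diag}
Suppose $h_x\in\cH^w_\beta$ for each $x\in V_{\kappa(w)}$. Then there is $h\in\cH^w_\beta$ such that for all $v\in\dom(h)$ and $x\in V_{\kappa(v)}$, we have $v\in\dom(h_x)$ and $h(v)\supseteq h_x(v)$.
\end{lemma}
\begin{proof}
By (S2), $v\mapsto V_{\kappa(v)}$ represents $V_{\kappa(w)}$ in the ultrapower. The family $\langle[h_x]\mid x\in V_{\kappa(w)}\rangle$ belongs to the ultrapower, lies in the generic filter, and has size less than $[v\mapsto\tau(v)]$. So its union is a condition in the filter. Let $h$ represent the union, and shrink its domain using \L o\'s's theorem.
\end{proof}

We add a position $-1$ below $0$, occupied by a dummy object $w_{-1}$ with $\kappa(w_{-1})=\chi$ and $\tau(w_{-1})=\chi^+$.

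\begin{definition}
Let $w\in\cS_\alpha$. A condition $p\in\bP_w$ has a finite set $s=s^p$ of positions in $[-1,\alpha]$, containing $-1$ and $\alpha$. Write $\gamma^*$ for the least element of $s$ above $\gamma$, and $\gamma_*$ for the greatest one below $\gamma$. The entries of $p$ are:
\begin{enumerate}
\item for $\gamma\in s$ with $\gamma\geq0$, an object $w_\gamma\in\cS_\gamma$, where $w_\alpha=w$ and $\kappa(w_\gamma)$ increases with $\gamma$;
\item for $\gamma\in s$ with $\gamma<\alpha$, a condition $c_\gamma\in\Col(\tau(w_\gamma),{<}\kappa(w_{\gamma^*}))$;
\item for $\gamma\in\alpha\setminus s$, a function $h_\gamma\in\cH_\gamma^{w_{\gamma^*}}$ with $\kappa(v)>\kappa(w_{\gamma_*})$ for all $v\in\dom(h_\gamma)$.
\end{enumerate}
We let $q\leq p$ if $s^q\supseteq s^p$ and, for all $\gamma<\alpha$:
\begin{enumerate}
\item if $\gamma\in s^p$, then $w^q_\gamma=w^p_\gamma$ and $c^q_\gamma\supseteq c^p_\gamma$;
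\item if $\gamma\in s^q\setminus s^p$, then $w^q_\gamma\in\dom(h^p_\gamma)$ and $c^q_\gamma\supseteq h^p_\gamma(w^q_\gamma)$;
\item if $\gamma\notin s^q$, then $h^q_\gamma\leq h^p_\gamma$.
\end{enumerate}
If also $s^q=s^p$, we write $q\leq^*p$.
\end{definition}

Call $p$ \emph{pruned} if for all $\beta\notin s^p$ and $v\in\dom(h_\beta)$ we have $c_{\beta_*}\in V_{\kappa(v)}$, and $h_\gamma\res V_{\kappa(v)}\in\cH^v_\gamma$ for all $\gamma\in(\beta_*,\beta)$. Using (S4) to shrink the domains in increasing order of position, we see that every condition has a pruned $\leq^*$-extension.

For pruned $p$ and $v\in\dom(h_\beta)$, let $p\cat v$ be obtained as follows. Add $\beta$ to $s^p$, with $w_\beta=v$ and $c_\beta=h_\beta(v)$. For $\gamma\in(\beta_*,\beta)$ restrict $h_\gamma$ to $V_{\kappa(v)}$, and for $\gamma\in(\beta,\beta^*)$ restrict it to $\{v'\mid\kappa(v')>\kappa(v)\}$. Then $p\cat v\leq p$, so the conditions $q$ with $\beta\in s^q$ are dense. Directly from the definitions,
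\begin{equation}\label{minimal}
\text{if $p$ is pruned, $q\leq p$ and $\beta\in s^q\setminus s^p$, then $q\leq p\cat w^q_\beta$.}
\end{equation}

Suppose $\gamma\in s^p$ and $0\leq\gamma<\alpha$. The entries of $p$ below $\gamma$, together with $w_\gamma$, form a condition $p\res\gamma\in\bP_{w_\gamma}$. The entries from $\gamma$ on form the \emph{upper part} of $p$ at $\gamma$. Below $p$ the forcing is the product of these two parts, and
\[
|\bP_{w_\gamma}|\leq\kappa(w_\gamma)^+<\tau(w_\gamma).
\]
The upper part at $-1$ is the whole condition.

\begin{lemma}\label{closed}
The upper parts at $\gamma$ are $\tau(w_\gamma)$-directed closed under $\leq^*$. In particular, $(\bP_w,\leq^*)$ is $\chi^+$-closed.
\end{lemma}
\begin{proof}
Take unions of the collapse conditions. For the functions at a position $\beta>\gamma$, intersect the domains and take unions of the values. The ultrafilter at $\beta$ is complete enough, and $\tau(v)>\tau(w_\gamma)$ for every $v$ in these domains. The resulting function represents the union of fewer than $\kappa(w_{\beta^*})$ members of the generic filter, so it is in $\cH_\beta^{w_{\beta^*}}$.
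\end{proof}

\begin{lemma}\label{onestep}
Let $p\in\bP_w$ and $\beta\notin s^p$. Suppose $D$ is open and dense, with respect to $\leq^*$, among the conditions whose set of positions is $s^p\cup\{\beta\}$. Then there is a pruned $q\leq^*p$ such that $q\cat v\in D$ for all $v\in\dom(h^q_\beta)$.
\end{lemma}
\begin{proof}
We may assume $p$ is pruned. Compute $\beta_*$ and $\beta^*$ in $s^p$, and let $w'=w_{\beta^*}$ and $\nu=\kappa(w')$. Write a condition with positions $s^p\cup\{\beta\}$ and with $w'$ at $\beta^*$ as $(y,z)$, where $y\in\bP_{w'}$ and $z$ is the upper part at $\beta^*$. If $\beta^*=\alpha$, there is no $z$ and the next step is unnecessary.

There are at most $\nu^+<\tau(w')$ possible $y$. Going through them with Lemma \ref{closed}, we find a $\leq^*$-extension $z$ of the upper part of $p$ such that, for every $y$, if $(y,z')\in D$ for some $z'\leq^*z$, then $(y,z)\in D$. Hence $D'=\{y\mid(y,z)\in D\}$ is $\leq^*$-dense.

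For $v\in\dom(h^p_\beta)$, consider the $y\in D'$ with $(y,z)\leq^*p\cat v$. Their entries $c^y_\beta$ are dense below $h^p_\beta(v)$. By (S3), there are $h\leq h^p_\beta$ in $\cH^{w'}_\beta$ and, for each $v\in\dom(h)$, such a $y_v$ with $c^{y_v}_\beta=h(v)$. We now combine the $y_v$, shrinking $\dom(h)$ as needed.
\begin{enumerate}
\item The entries of $y_v$ at positions $\leq\beta_*$ form an element of $V_{\kappa(v)}$. By (S2) we may assume they do not depend on $v$.
\item For $\gamma\in(\beta_*,\beta)$, (S5) gives $g_\gamma\in\cH^{w'}_\gamma$ with $g_\gamma\res V_{\kappa(v)}=h^{y_v}_\gamma$ for almost all $v$. By completeness we may assume this holds for all $v\in\dom(h)$ and all such $\gamma$. It follows that $g_\gamma\leq h^p_\gamma$.
\item For $\gamma\in(\beta,\beta^*)$, Lemma \ref{diag} gives $g_\gamma\leq h^p_\gamma$ in $\cH^{w'}_\gamma$ whose restriction to $\{v'\mid\kappa(v')>\kappa(v)\}$ is $\leq h^{y_v}_\gamma$, for each $v\in\dom(h)$.
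\end{enumerate}
The common entries from (1), the functions $g_\gamma$ and $h$, and $z$ form a $\leq^*$-extension of $p$. Let $q$ be a pruned $\leq^*$-extension of it. Then $q\cat v\leq^*(y_v,z)$ for all $v\in\dom(h^q_\beta)$, so $q\cat v\in D$.
\end{proof}

\begin{theorem}\label{prikry}
Every $p\in\bP_w$ has a $\leq^*$-extension deciding a given statement $\varphi$. Consequently, it has a $\leq^*$-extension deciding a given name for an ordinal below $\delta$.
\end{theorem}
\begin{proof}
We first show, by induction on $|a|$ and for all $p$ at once, that for each finite $a\subseteq\alpha\setminus s^p$ there is $q\leq^*p$ such that
\begin{equation}\label{alt}
\text{$q$ decides $\varphi$, or no $r\leq q$ with $s^r=s^p\cup a$ decides $\varphi$.}
\end{equation}
This is trivial for $a=\emptyset$. Otherwise pick $\beta\in a$. Let $D$ be the set of conditions with positions $s^p\cup\{\beta\}$ that force $\varphi$, or force $\neg\varphi$, or have no extension with positions $s^p\cup a$ deciding $\varphi$. By induction, $D$ satisfies the hypothesis of Lemma \ref{onestep}. Let $q$ be given by that lemma. After shrinking $\dom(h^q_\beta)$ and pruning again, we may assume that all the $q\cat v$ satisfy the same one of the three alternatives. By \eqref{minimal}, $q$ satisfies \eqref{alt}.

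There are at most $\delta\leq\chi$ sets $a$, so by Lemma \ref{closed} a single $q\leq^*p$ satisfies \eqref{alt} for all of them. Some extension of $q$ decides $\varphi$, and therefore $q$ does. For a name $\dot\xi$, decide the $\delta$ statements ``$\dot\xi=\eta$'' in turn and take a lower bound.
\end{proof}

Let $u\in\cS_\delta$, and let $G$ be $\bP_u$-generic. It determines an object $w_\gamma$ for every $\gamma<\delta$, and a $\bP_{w_\gamma}$-generic filter $G\res\gamma$.

\begin{lemma}\label{cards}
$V[G]$ has no new subsets of $\chi$, all cofinalities above $\kappa(u)$ are preserved, and $\kappa(u)=\chi^{+\delta}$ in $V[G]$.
\end{lemma}
\begin{proof}
Two conditions that differ only in the functions $h_\gamma$ for $\gamma>\max(s\cap\delta)$ are compatible. So $\bP_u$ has the $\kappa(u)^+$-chain condition.

Theorem \ref{prikry} and Lemma \ref{closed} show that no subsets of $\chi$ are added. Similarly, let $\gamma\in s^p\cap\delta$, let $\mu<\tau(w_\gamma)$, and let $\dot a$ be a name for a subset of $\mu$. Go through all pairs $(x,\xi)\in\bP_{w_\gamma}\times\mu$, applying Theorem \ref{prikry} and strengthening the upper part each time. This gives an upper part $z$ such that, for each $\xi<\mu$, densely many $x$ have the property that $(x,z)$ decides ``$\xi\in\dot a$''. Thus every bounded subset of $\tau(w_\gamma)$ in $V[G]$ lies in $V[G\res\gamma]$. Since $|\bP_{w_\gamma}|<\tau(w_\gamma)$, it follows that $\tau(w_\gamma)$ remains a cardinal.

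By density, $\langle\kappa(w_\gamma)\mid\gamma<\delta\rangle$ is continuous and cofinal in $\kappa(u)$, and the cardinals strictly between $\tau(w_\gamma)$ and $\kappa(w_{\gamma+1})$ are collapsed, for $-1\leq\gamma<\delta$. Each interval $[\kappa(w_\gamma),\tau(w_\gamma)]$ contains fewer than $\delta$ cardinals. As $\delta$ is regular, the cardinals of $V[G]$ between $\chi$ and $\kappa(u)$ have order type $\delta$.
\end{proof}

\section{main idea of the consistency result (theorem \ref{main})}\label{idea}

This section is informal and is not used in the proofs. Suppose $\kappa$ is the limit of a Radin sequence of length $\delta$, and $i$ is the generic embedding given by a uniform ideal on $\delta$. Since $i$ is discontinuous at $\delta$, the image of the sequence has a gap, consisting of the positions from $\sup(i''\delta)$ to $i(\delta)$. Bagaria and Magidor put $\kappa$ itself into such a gap by means of a supercompact embedding. The lifted embedding is then discontinuous at regular cardinals $\lambda>\kappa$. You and Yuan observed that $\delta$ need not be the critical point of $i$, because ultrapowers of the ground model supply the missing points in every gap. This is the situation we need, since our $\delta$ is $\omega_m$ while the ideal is only countably complete.

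Collapses cause a new difficulty. To make $\kappa$ the $\delta$-th cardinal above $\chi$, each point of the sequence may be followed by fewer than $\delta$ cardinals before the next collapse starts. So the inserted point $\kappa$ is followed by fewer than $i(\delta)$ cardinals in the target model. These must include all the true cardinals up to $\lambda$. This is harmless if $\lambda<\kappa^{+\delta}$. But above $\kappa^{+\delta}$ the ultrapower by $i$ has $i(\delta)$ many spurious cardinals, and they use up all the available room.

We remove the spurious cardinals with Lemma \ref{tails}. Each $W_\alpha$ has fewer than $\delta$ cardinals between $\kappa$ and $\lambda$, and we take the $\alpha$-th measure of the Radin sequence from a supercompact embedding of $W_\alpha$. The final model is built over the intersection $N$, where no cardinal above $\kappa$ has been collapsed.

The embedding now varies with the position. We therefore insert $\kappa$ at each position $\alpha+1$ separately, and pass to the limit in $\alpha$ only afterwards. The positions above $\kappa$ are then handled by a closure argument, as in \cite{BM}, rather than by an explicit iteration. The collapse just below $\kappa$ has no generic filter, but the guiding generics provide enough of one for large $\alpha$. Jirattikansakul, Oprea and Rinot have used guiding generics in a similar way at $\aleph_{\omega+1}$.

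\section{Main Results}\label{results}

\begin{theorem}\label{main}
Suppose $\delta$ is a regular uncountable cardinal, $\rho<\delta^+$, $\chi\geq\delta$ is a cardinal, and $\kappa>\chi$ is supercompact. Then there is a forcing extension with no new subsets of $\chi$ in which $\kappa=\chi^{+\delta}$, and $\Tr(\lambda,\delta)$ holds for every regular $\lambda$ with
\[
\chi^{+\delta}<\lambda\leq\chi^{+\delta+\rho+1}.
\]
\end{theorem}

\begin{proof}
We may assume $\rho\geq1$. Perform Laver's preparation \cite{L} above $\chi$, and then force $\mathrm{GCH}$ from $\kappa$ to $\kappa^{+\rho+1}$ by the usual $\kappa$-directed closed iteration. This adds no subsets of $\chi$. So we may assume the hypotheses of Lemma \ref{tails}. Let $\Lambda$, $\theta$, $\langle W_\alpha\mid\alpha<\delta\rangle$, $N$ and $f$ be as in that lemma. Then $f\in V$, and its values are successor ordinals greater than $1$. We use $\delta$, $\chi$ and $f$ as the parameters in Definition \ref{seq}.

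Working in $W_0$, choose for each $\alpha<\delta$ a normal fine measure on $\cP_\kappa(\theta)$ in $W_\alpha$, and let $j_\alpha:W_\alpha\to M_\alpha$ be its ultrapower embedding. Thus $j_\alpha(\kappa)>\theta$, and $M_\alpha$ is closed under $\theta$-sequences in $W_\alpha$. The models $V$, $N$, $W_\alpha$ and $M_\alpha$ all have the same $H(\kappa^{++})$. So they agree on whether an object $w$ with $\kappa(w)\leq\kappa$ belongs to $\cS_\beta$.

\begin{claim}
There is $u=(\kappa,\langle U_\beta,\cH_\beta\mid\beta<\delta\rangle)\in\cS_\delta$ in $V$ such that for all $\beta<\delta$,
\[
U_\beta=\{A\subseteq\cS_\beta\cap V_\kappa\mid u\res\beta\in j_\beta(A)\},
\]
where $u\res\beta=(\kappa,\langle U_\gamma,\cH_\gamma\mid\gamma<\beta\rangle)$.
\end{claim}
\begin{proof}
We proceed by recursion in $W_0$. All the objects constructed lie in $H(\kappa^{++})$, and hence in $V$. Given $u\res\beta\in\cS_\beta$, define $U_\beta$ by the formula above. Then (S2) holds, because $\kappa(u\res\beta)=\kappa$ and $j_\beta$ fixes $V_\kappa$ pointwise.

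Let $\gamma<\beta$. For $h\in\cH_\gamma$ we have $j_\beta(h)\res V_\kappa=h$, which gives (S4). For (S5), the function $h=j_\beta(v\mapsto h_v)(u\res\beta)$ is in $\cH_\gamma$, and the same equation shows that it is as required.

The model $\Ult(V,U_\beta)$ is closed under $\kappa$-sequences. So the collapse in (S3) is $\kappa^+$-closed in $V$. It has only $2^\kappa=\kappa^+$ maximal antichains in the ultrapower. Hence we can build a generic filter for it, and this defines $\cH_\beta$.
\end{proof}

Let $\bP=\bP_u$. This poset is the same in $V$, $N$ and every $W_\alpha$. It has size $\kappa^+$, so these models also have the same dense subsets of it. Let $G$ be generic, with objects $\langle w_\alpha\mid\alpha<\delta\rangle$. Our model is $N[G]$. By Lemmas \ref{tails} and \ref{cards}, it has no new subsets of $\chi$, and it satisfies $\kappa=\chi^{+\delta}$ and $\Lambda=\chi^{+\delta+\rho+1}$.

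Fix a regular $\lambda\in(\kappa,\Lambda]$. Let $\mathcal N\in N$ be the set of nice $\bP$-names in $N$ that are forced to be functions from $\lambda\times\delta$ to $\delta$. Then $|\mathcal N|\leq\theta$ in every $W_\alpha$. The forcing relation for bounded formulas is absolute between $N$ and $W_\alpha$, and we use this without further comment. Say that $\alpha<\delta$ is \emph{free} in $p\in\bP$ if $s^p\cap[\alpha,\delta)=\emptyset$.

We now insert $\kappa$ at position $\alpha+1$. Fix $\alpha<\delta$, and write
\[
j=j_{\alpha+1},\qquad M=M_{\alpha+1},\qquad u^*=u\res(\alpha+1),\qquad\sigma=\sup(j''\lambda).
\]
Since $\lambda\leq\theta$ has cofinality greater than $\kappa$ in $W_{\alpha+1}$, we have $\sigma<j(\lambda)$. By the choice of $f$, the model $M$ computes $\tau(u^*)=\theta^+$.

Consider the conditions of $j(\bP)$ that have $u^*$ at position $\alpha+1$, some $v\in\cS_\alpha\cap V_\kappa$ at position $\alpha$, and no objects strictly between positions $\alpha+1$ and $\delta$. We write them as triples $(x,c,z)$. Here $x\in\bP_v$, $c\in\Col(\tau(v),{<}\kappa)$, and $z$ is the upper part at $\alpha+1$. Let $Z$ be the set of these upper parts. By Lemma \ref{closed} and the closure of $M$, the order $(Z,\leq^*)$ is $\theta^+$-directed closed in $W_{\alpha+1}$.

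\begin{claim}\label{insert}
There is $z_\alpha\in Z$ with the following properties.
\begin{enumerate}
\item Suppose $p\in\bP$ is pruned, $\alpha$ is free in $p$, and $v\in\dom(h^p_\alpha)$. If $x\leq(p\cat v)\res\alpha$ and $c\supseteq h^p_\alpha(v)$, then $(x,c,z_\alpha)\leq j(p)$.
\item For all $\dot F\in\mathcal N$ and $v\in\cS_\alpha\cap V_\kappa$, the pairs $(x,c)$ such that $(x,c,z_\alpha)$ decides $j(\dot F)(\sigma,\alpha)$ are dense in $\bP_v\times\Col(\tau(v),{<}\kappa)$.
\end{enumerate}
\end{claim}
\begin{proof}
Each $\vec h\in\prod_{\alpha<\gamma<\delta}\cH_\gamma$ determines an element of $Z$. Its collapse condition is $j(h_{\alpha+1})(u^*)$, which is defined because $\dom(h_{\alpha+1})\in U_{\alpha+1}$. Its function at $\gamma>\alpha+1$ is the restriction of $j(h_\gamma)$ to $\{v'\mid\kappa(v')>\kappa\}$. These elements form a directed family of size at most $\kappa^+$. Let $z^0$ be a lower bound.

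Every $z\leq^*z^0$ satisfies (1). At the positions from $\alpha+1$ on, this is the choice of $z^0$. At the positions up to $\alpha$, it holds because $j$ fixes the entries of $p$ that lie in $V_\kappa$, and $j(h^p_\gamma)\res V_\kappa=h^p_\gamma$ for the remaining ones.

For (2), enumerate the at most $\theta$ triples $(\dot F,x,c)$ and build a $\leq^*$-decreasing sequence in $Z$ below $z^0$. At a typical step we have $z$, and we apply Theorem \ref{prikry} in $M$ to get $(x',c',z')\leq^*(x,c,z)$ deciding $j(\dot F)(\sigma,\alpha)$. We continue with $z'$, and take lower bounds at limits. Let $z_\alpha$ be a lower bound for the whole sequence.
\end{proof}

For $\dot F\in\mathcal N$, let
\[
T_\alpha(\dot F)=\{(x,c,\xi)\mid(x,c,z_\alpha)\Vdash^M_{j(\bP)}j(\dot F)(\sigma,\alpha)=\xi\}.
\]
This is a subset of $V_\kappa$, and the function $T_\alpha$ belongs to $W_{\alpha+1}$.

Now let $\alpha$ vary, making the choices in $W_0$. For each $\dot F$, the sequence $T(\dot F)=\langle T_\alpha(\dot F)\mid\alpha<\delta\rangle$ is in $V$ by Lemma \ref{tails}(1). Let $[T(\dot F)]$ be the set of $\delta$-sequences of subsets of $V_\kappa$ that agree with it for large $\alpha$. The map $\dot F\mapsto[T(\dot F)]$ can be computed from any tail of $\langle T_\alpha\mid\alpha<\delta\rangle$. By Lemma \ref{tails}(4) it belongs to every $W_\alpha$. Therefore
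\begin{equation}\label{inN}
\text{the map $\dot F\mapsto[T(\dot F)]$ belongs to $N$.}
\end{equation}

Suppose $p\in G$ and $\alpha$ is free in $p$. Then $w_\alpha\in\dom(h^p_\alpha)$. We say that $p$ \emph{gives $\dot F$ the value $\xi$ at $\alpha$} if
\[
(x,h^p_\alpha(w_\alpha),\xi)\in T_\alpha(\dot F)\quad\text{for some }x\in G\res\alpha.
\]
There is at most one such $\xi$, since $G\res\alpha$ is a filter. If $q\leq p$ is in $G$ and $\alpha$ is free in $q$, then $q$ gives the same value, because $h^q_\alpha(w_\alpha)\supseteq h^p_\alpha(w_\alpha)$.

\begin{claim}\label{values}
For each $\dot F\in\mathcal N$, some $p\in G$ gives $\dot F$ a value at every $\alpha$ that is free in $p$.
\end{claim}
\begin{proof}
For $\alpha<\delta$ and $v\in\cS_\alpha\cap V_\kappa$, let $E_\alpha(v)$ be the set of $c\in\Col(\tau(v),{<}\kappa)$ such that
\[
\{x\in\bP_v\mid\exists\xi\ (x,c,\xi)\in T_\alpha(\dot F)\}
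\]
is dense in $\bP_v$. The set $E_\alpha(v)$ is open. It is dense by Claim \ref{insert}(2), since the collapse is $\tau(v)$-closed and $|\bP_v|<\tau(v)$.

As $T(\dot F)\in V$, we can use (S3) in $V$ to choose $g_\alpha\in\cH_\alpha$ with $g_\alpha(v)\in E_\alpha(v)$ for all $v\in\dom(g_\alpha)$. The conditions $p$ such that $h^p_\alpha\leq g_\alpha$ for all $\alpha$ free in $p$ are dense, so there is one in $G$. For such $p$ and $\alpha$ we have $h^p_\alpha(w_\alpha)\in E_\alpha(w_\alpha)$. The generic filter $G\res\alpha$ meets the corresponding dense subset of $\bP_{w_\alpha}$.
\end{proof}

Let $L(\dot F):\delta\to\delta$ be the sequence of values given by such a $p$. Any two conditions in $G$ have a common extension in $G$, so $L(\dot F)$ is well defined up to changes on a bounded set. Its class modulo $\bd$ depends only on $G$ and $[T(\dot F)]$. By \eqref{inN}, the map sending $\dot F$ to this class belongs to $N[G]$.

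\begin{claim}\label{los}
Let $\dot F_1,\dots,\dot F_n\in\mathcal N$, with interpretations $F_1,\dots,F_n$. Let $\eta_0<\lambda$, and let $\langle B_\alpha\mid\alpha<\delta\rangle$ be a sequence of subsets of $\delta^n$. Suppose that
\[
(F_1(\eta,\alpha),\dots,F_n(\eta,\alpha))\in B_\alpha\quad\text{whenever $\eta_0\leq\eta<\lambda$ and $\alpha<\delta$.}
\]
Then $(L(\dot F_1)(\alpha),\dots,L(\dot F_n)(\alpha))\in B_\alpha$ for large $\alpha$.
\end{claim}
\begin{proof}
The sequence $\langle B_\alpha\mid\alpha<\delta\rangle$ is in $V$. Take a pruned $p\in G$ that forces the hypothesis and satisfies Claim \ref{values} for all $n$ names. Let $\alpha$ be free in $p$, let $c=h^p_\alpha(w_\alpha)$, and let $\xi_k$ be the value that $p$ gives $\dot F_k$ at $\alpha$.

By \eqref{minimal}, $p\cat w_\alpha\in G$. So there is $x\in G\res\alpha$ below $(p\cat w_\alpha)\res\alpha$ with $(x,c,\xi_k)\in T_\alpha(\dot F_k)$ for all $k$. Let $j=j_{\alpha+1}$ and $\sigma=\sup(j''\lambda)$. By Claim \ref{insert}(1), $(x,c,z_\alpha)\leq j(p)$. Since $j(\eta_0)<\sigma<j(\lambda)$ and $j$ fixes the sequence of the $B_\alpha$, this condition forces
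\[
(j(\dot F_1)(\sigma,\alpha),\dots,j(\dot F_n)(\sigma,\alpha))\in B_\alpha.
\]
It also forces $j(\dot F_k)(\sigma,\alpha)=\xi_k$ for each $k$. Hence $(\xi_1,\dots,\xi_n)\in B_\alpha$.
\end{proof}

Applying Claim \ref{los} to the equality relation, we see that the class of $L(\dot F)$ depends only on $F=\dot F^G$. So we write $L(F)$. Work in $N[G]$. For $X\subseteq\lambda\times\delta$, with characteristic function $1_X$, define
\[
\pi(X)=\bigl[\{\alpha<\delta\mid L(1_X)(\alpha)=1\}\bigr]_{\bd}.
\]
The following are instances of Claim \ref{los}.
\begin{enumerate}
\item $\pi$ preserves complements and finite intersections.
\item $\pi(\lambda\times A)=[A]_{\bd}$ for every $A\subseteq\delta$. So $\pi$ is surjective.
\item $\pi(\eta\times\delta)=0$ for every $\eta<\lambda$. Since $\lambda$ is regular, $\pi$ sends every set of size less than $\lambda$ to $0$.
\end{enumerate}

It remains to check unions. Let $X=\bigcup_{\xi<\mu}X_\xi$, where $\mu<\delta$. Let $F$ send each point of $X$ to the least $\xi$ such that it lies in $X_\xi$, and each other point to $\mu$. By Claim \ref{los}, for large $\alpha$,
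\[
L(1_X)(\alpha)=1\ \Longrightarrow\ L(F)(\alpha)<\mu.
\]
Likewise, for each $\xi<\mu$ and for large $\alpha$,
\[
L(F)(\alpha)=\xi\ \Longrightarrow\ L(1_{X_\xi})(\alpha)=1.
\]
As $\delta$ is regular, one bound works for all $\xi<\mu$. Thus $\pi(X)\leq\bigvee_{\xi<\mu}\pi(X_\xi)$, and the reverse inequality follows from (1).

Composing $\pi$ with a bijection between $\lambda$ and $\lambda\times\delta$, we obtain $\Tr(\lambda,\delta)$. The model $N[G]$ does not depend on $\lambda$, so the theorem is proved.
\end{proof}

\begin{corollary}\label{each}
Suppose $(\mathrm D)$ holds and $\kappa$ is supercompact. Let $\beta=\omega_\omega\cdot\xi+\gamma<\kappa$, where $\omega_1\leq\gamma<\omega_\omega$. Then there is a forcing extension, preserving $(\mathrm D)$ and all cardinals up to $\aleph_{\omega_\omega\cdot\xi+\omega}$, in which $\aleph_{\beta+1}$ carries a uniform, countably complete, $\aleph_1$-dense ideal.
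\end{corollary}
\begin{proof}
Let $\delta=|\gamma|$. Then $\delta=\omega_m$ for some $m\geq1$, and $\gamma=\delta+\rho$ for some $\rho<\delta^+$. Apply Theorem \ref{main} with $\chi=\aleph_{\omega_\omega\cdot\xi+\omega}$. No subsets of $\chi$ are added, so $(\mathrm D)$ still holds. In the extension $\chi^{+\delta+\rho+1}=\aleph_{\beta+1}$. Now apply Proposition \ref{transfer} to the dense ideal on $\omega_m$.
\end{proof}

\begin{corollary}\label{all}
Suppose $(\mathrm D)$ holds, there is a supercompact cardinal, and $\beta<\omega_2$. Then there is a forcing extension, preserving $\omega_1$ and $\omega_2$, in which every uncountable regular cardinal below $\aleph_\beta$ that is not in $[\aleph_\omega,\aleph_{\omega_1})$ carries a uniform, countably complete, $\aleph_1$-dense ideal.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} with $\delta=\omega_1$, $\chi=\aleph_\omega$ and $\rho=\beta$. The cardinals below $\aleph_\omega$ are covered by $(\mathrm D)$, and those above $\aleph_{\omega_1}$ by Proposition \ref{transfer}.
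\end{proof}

The last proposition is not new. It is Kunen's argument, as extended by Foreman and by Eskew and Hayut (see \cite{F2009,EH}). We include it to show that the two corollaries are optimal.

\begin{proposition}\label{opt}
Suppose $\beta=\omega_\omega\cdot\xi+\gamma$ is infinite, where $\xi$ and $\gamma$ are countable. Then $\aleph_{\beta+1}$ carries no uniform, countably complete, $\aleph_2$-saturated ideal.
\end{proposition}
\begin{proof}
Let $\lambda=\aleph_{\beta+1}$, and suppose $J$ is such an ideal. Then $J$ is precipitous (see \cite{F2010}). Let $j:V\to M\subseteq V[g]$ be its generic ultrapower. By the chain condition, $\aleph_\eta^{V[g]}=\aleph_\eta$ for every infinite $\eta$, and so $\aleph^M_\eta\leq\aleph_\eta$ for these $\eta$. In particular $j(\omega_\omega)=\omega_\omega$. By countable completeness $j$ fixes $\xi$ and $\gamma$, so it fixes $\beta$. Therefore $j(\lambda)=\aleph^M_{\beta+1}\leq\lambda$. But uniformity gives $\lambda\leq\sup(j''\lambda)\leq[\mathrm{id}]<j(\lambda)$, a contradiction.
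\end{proof}

Every uncountable regular cardinal below $\aleph_{\omega_\omega\cdot\omega_1}$ has the form $\aleph_{\beta+1}$, where $\beta=\omega_\omega\cdot\xi+\gamma$ with $\xi<\omega_1$ and $\gamma<\omega_\omega$. By $(\mathrm D)$, Corollary \ref{each} and Proposition \ref{opt}, such a cardinal can carry a uniform, countably complete, $\aleph_2$-saturated ideal exactly when $\beta$ is finite or $\gamma$ is uncountable. In those cases the ideal can be taken to be $\aleph_1$-dense.

\begin{thebibliography}{99}

\bibitem{BM} J. Bagaria and M. Magidor, \emph{Group radicals and strongly compact cardinals}, Trans. Amer. Math. Soc. 366 (2014), 1857--1877.

\bibitem{BDM} S. Ben-David and M. Magidor, \emph{The weak $\square^*$ is really weaker than the full $\square$}, J. Symbolic Logic 51 (1986).

\bibitem{C} J. Cummings, \emph{A model in which GCH holds at successors but fails at limits}, Trans. Amer. Math. Soc. 329 (1992).

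\bibitem{EH} M. Eskew and Y. Hayut, \emph{Dense ideals}, arXiv:2410.14359.

\bibitem{F1998} M. Foreman, \emph{An $\aleph_1$-dense ideal on $\aleph_2$}, Israel J. Math. 108 (1998).

\bibitem{F2009} M. Foreman, \emph{Forbidden intervals}, J. Symbolic Logic 74 (2009).

\bibitem{F2010} M. Foreman, \emph{Ideals and generic elementary embeddings}, in: Handbook of Set Theory, Springer, 2010.

\bibitem{L} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29 (1978).

\bibitem{M} M. Magidor, \emph{Changing cofinality of cardinals}, Fund. Math. 99 (1978).

\bibitem{R} L. B. Radin, \emph{Adding closed cofinal sequences to large cardinals}, Ann. Math. Logic 22 (1982).

\bibitem{RYY} A. Rinot, Z. You and J. Yuan, \emph{Ketonen's question and other cardinal sins}, arXiv:2408.01547.

\bibitem{U} S. Unger, \emph{Compactness for the chromatic number at $\aleph_{\omega_1+1}$}, unpublished manuscript, 2015.

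\bibitem{YY} Z. You and J. Yuan, \emph{On the cofinality of the least $\lambda$-strongly compact cardinal}, arXiv preprint, 2022.

\end{thebibliography}

\end{document}
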